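\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}_\mu}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dm}{\operatorname{div}_\mu}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lh}{\mathcal{L}_{\rm H}}
\newcommand{\Lo}{\mathcal{L}_{\rm O}}
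\newcommand{\Lnh}{\mathcal{L}_{\rm NH}}
\newcommand{\Lov}{\mathcal{L}_{\rm ovd}}

\title{Exactness and statistical optimality of adaptive Langevin dynamics with state-dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive Langevin dynamics uses a thermostat to sample a Gibbs measure from noisy forces. It has been known to be exact only when the covariance of the noise lies in a finite dimensional space chosen in advance, which excludes typical minibatch gradients. We prove that a single thermostat, with countably many friction variables, is exact for every unknown smooth covariance field that is bounded and uniformly elliptic, with derivatives of polynomial growth. Time averages converge at the Monte Carlo rate, and the potential need not be convex. We then determine the smallest asymptotic variance, in the local minimax sense, that any sampler driven by noisy forces can achieve, and show that the thermostat attains it as the thermal mass grows. Adapting the friction is thus better than knowing it. Finally, for actual minibatch gradients on the torus, we construct a discrete time thermostat whose averages satisfy a central limit theorem with the same optimal variance. These results are the counterpart for sampling of the Polyak--Ruppert theorem in stochastic optimization.
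\end{abstract}

\section{Introduction}

Stochastic gradient sampling aims at computing averages with respect to a Boltzmann--Gibbs measure $\mu(\dd q)=Z^{-1}\mathrm{e}^{-U(q)}\dd q$ on $\R^n$ when each evaluation of $\nabla U$ carries a random error. The main example is Bayesian inference, where the gradient is estimated on a minibatch of the data~\cite{WT}. Over many small time steps the errors add up to a white noise, so that a particle following the path $q_t$ receives the impulse
\begin{equation}\label{eq:force}
\dd F_t=-\nabla U(q_t)\,\dd t+\Sigma(q_t)^{1/2}\,\dd W_t .
\end{equation}
Here $W$ is a Wiener process in $\R^n$. The covariance $\Sigma$ is unknown, anisotropic, and depends on the position. We use unit temperature and unit masses throughout.

The Langevin dynamics $\dd q=p\,\dd t$, $\dd p=\dd F-\Gamma(q)p\,\dd t$ samples $\mu$ if the friction is $\Gamma=\Sigma/2$. Adaptive Langevin dynamics~\cite{JL,Ding,LS} lets a Nos\'e--Hoover feedback find this friction. Given a family $(S_j)$ of symmetric matrix fields, which we call the dictionary, and a thermal mass $\nu>0$, the equations are
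\begin{equation}\label{eq:adl}
\begin{aligned}
\dd q&=p\,\dd t,\\
\dd p&=\dd F-\sum_j\zeta_jS_j(q)\,p\,\dd t,\\
\dd\zeta_j&=\frac1\nu\left(p^TS_j(q)p-\Tr S_j(q)\right)\dd t .
\end{aligned}
\end{equation}
They involve $U$ and $\Sigma$ only through the observed impulse $F$. The original method has the single element $S_1=I$. General finite dictionaries were introduced by Sekkat and Stoltz~\cite{SS}.

The case where $\Sigma$ is a constant multiple of the identity is well understood. Herzog~\cite{Herzog} proved geometric ergodicity. Leimkuhler, Sachs and Stoltz~\cite{LSS} obtained hypocoercive rates, a central limit theorem, and the limit of the variance as $\nu\to\infty$; see~\cite{BFLS,BLW} for later quantitative bounds. Minibatch noise is not of this form, however. With a finite dictionary, the Gibbs measure is preserved when $\Sigma$ lies in the span of the $S_j$. Otherwise a bias remains in general, whose leading order is bounded in~\cite{SS} by the distance from $\Sigma$ to this span. Other methods rely on explicit estimates of the covariance~\cite{Shang}. Two basic questions are therefore open. Can a thermostat be exact for a general unknown $\Sigma$? And how does its accuracy compare with the best that can be extracted from noisy forces?

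We answer both. Write $\dm\psi=\dv\psi-\psi\cdot\nabla U$ and, for an observable $f(q)$,
\begin{equation}\label{eq:sigma}
\sigma_*^2(f)=\min\left\{\int\psi^T\Sigma\,\psi\,\dd\mu\ :\ \dm\psi=f-\mu(f)\right\},
\qquad
\widehat f_T=\frac1T\int_0^Tf(q_t)\,\dd t .
\end{equation}
First, there is an explicit countable dictionary, independent of $U$ and $\Sigma$, for which \eqref{eq:adl} has no bias, for any $\nu$ (Theorem~\ref{thm:exact}). The error of $\widehat f_T$ is of order $T^{-1/2}$ (Theorem~\ref{thm:finite}). Second, the asymptotic variance is at most $\sigma_*^2(f)+\mathrm{O}(\nu^{-1})$, and the rescaled error converges to $\cN(0,\sigma_*^2(f))$ when $\nu$ grows slowly with $T$ (Theorem~\ref{thm:var} and Corollary~\ref{cor:clt}). Third, no sampler does better than $\sigma_*^2(f)$ in the local minimax sense, even if it knows $\Sigma$ and its output is postprocessed in an arbitrary way (Theorem~\ref{thm:lower}). Langevin dynamics with the true friction $\Sigma/2$ is in general strictly worse. Finally, the same constant is optimal without the white noise approximation. On the torus, $N$ minibatch gradients of fixed batch size produce $N$ points whose plain average has an asymptotically normal error of variance $\sigma_*^2(f)/N$, and this cannot be improved (Theorem~\ref{thm:mini}).

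For $U(q)=q^THq/2$, constant $\Sigma$ and $f(q)=c\cdot q$, formula \eqref{eq:sigma} gives $c^TH^{-1}\Sigma H^{-1}c$. This is the variance of averaged stochastic gradient descent~\cite{PJ}, which is optimal for finding the minimum of $U$. For sampling, the results known to us concern rates. Averages along stochastic gradient Langevin dynamics converge as $N^{-1/3}$~\cite{TTV}. The rate $N^{-1/2}$ can be recovered by multilevel estimators~\cite{Giles}, or by piecewise deterministic processes when bounds on the gradients are available~\cite{BFR}. The number of noisy gradients needed to draw one sample is studied in~\cite{CCDR,OW}. We are not aware of an earlier identification of the optimal constant, or of a sampler attaining it.

The mechanism can be seen by applying It\^o's formula to $p\cdot\psi(q)$. With $\zeta=\sum_j\zeta_jS_j$,
\[
\int_0^T\dm\psi\,\dd t=\big[p\cdot\psi\big]_0^T-\int_0^T(pp^T-I):\nabla\psi\,\dd t+\int_0^T\psi^T\zeta\, p\,\dd t-\int_0^T\psi^T\Sigma^{1/2}\dd W .
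\]
For a complete dictionary, the second term on the right is close to an increment of the thermostat variables, so it does not grow. The third is a boundary term as well if $\zeta=\Gamma$ and $\Gamma\psi$ is a gradient, and the latter condition characterizes the minimizer in \eqref{eq:sigma}. Only the last term is left. The difficulty is that $\zeta$ keeps fluctuating, and that its infinitely many components relax arbitrarily slowly. The spectral gap estimates used in~\cite{LSS,BFLS,BLW} are thus unavailable. We rely instead on the forward--backward martingales of Lyons and Zheng~\cite{LZ}, in the spirit of the variational formulas for asymptotic variances in~\cite{KLO}. An infinite dimensional Gaussian invariant measure of a similar kind appears for self-repelling diffusions in~\cite{BCG}.

Section~\ref{sec:exact} gives the assumptions and proves exactness. Section~\ref{sec:var} treats the statistical error and the truncation of the dictionary. The lower bound is proved in Section~\ref{sec:lower}, and minibatch gradients are considered in Section~\ref{sec:mini}. The appendix contains the construction of the process.

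\section{Exactness of Adaptive Langevin dynamics}\label{sec:exact}

\subsection{Assumptions and notation}

We write $|\cdot|$ for the Euclidean, Frobenius and $\ell^2$ norms, $A:B=\Tr(A^TB)$, and $\|\cdot\|$ for the norm of $L^2(\mu)$. We set $\overline f=f-\mu(f)$ and $\Lov=\dm\nabla$.

\begin{assumption}\label{as:U}
The potential $U$ is smooth and tends to infinity at infinity, and $\mathrm{e}^{-U}$ is integrable. There are $\kappa,K>0$ such that, for all $\phi\in C_c^\infty(\R^n)$,
\[
\|\overline\phi\|\le\kappa^{-1}\|\nabla\phi\|,\qquad\|\nabla^2\phi\|\le K\|\Lov\phi\| .
\]
\end{assumption}

The first inequality is the Poincar\'e inequality. It implies the second when $\nabla^2U\ge-mI$ for some $m\ge0$, with $K^2=1+m/\kappa^2$, by Bochner's formula. It also implies the second under the growth conditions of~\cite[Assumption~1]{LSS}, by~\cite[Section~3]{DMS}.

\begin{assumption}\label{as:S}
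The fields $(S_j)_{j\ge1}$ are smooth, bounded and symmetric, and satisfy the following.
\begin{itemize}
\item[(i)] $\sum_j\|S_j\|_{C^1(\mathcal B)}<\infty$ for every ball $\mathcal B$. Moreover $\sum_j|S_j|^2\le w^2$ for a smooth function $w\ge1$ such that $|\nabla\log w|\to0$ at infinity.
\item[(ii)] The span of the $S_j$ is dense in the space of symmetric matrix fields in $L^2(\mu)$, and $\sum_jc_jS_j=0$ with $c\in\ell^2$ implies $c=0$.
\end{itemize}
\end{assumption}

The Poincar\'e inequality gives $\int\mathrm{e}^{a|q|}\dd\mu<\infty$ for some $a>0$ \cite[Proposition~4.4.2]{BGL}. Hence $wf\in L^2(\mu)$ for every $f$ of polynomial growth, and in particular $w\in L^2(\mu)$.

\begin{assumption}\label{as:G}
The field $\Gamma=\Sigma/2$ is smooth, $\gamma_-I\le\Gamma\le\gamma_+I$ for some $\gamma_\pm>0$, and $\Gamma=\sum_j\theta_jS_j$ for some $\theta\in\ell^2$.
\end{assumption}

If an artificial noise is applied, its covariance is included in $\Sigma$. None of $\gamma_\pm$, $\theta$, $\kappa$, $K$ is used by the dynamics. The next lemma shows that the expansion of $\Gamma$ is only a regularity condition.

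\begin{lemma}[A universal dictionary]\label{lem:dict}
Fix $s>n+1$ and let $w_0(q)=\exp((1+|q|^2)^{1/4})$. Let $(h_\alpha)_{\alpha\in\mathbb N^n}$ be the Hermite functions, normalized in $L^2(\dd q)$, and let $E$ run over an orthonormal basis of the symmetric matrices. The fields
\[
S_{\alpha,E}=(1+|\alpha|)^{-s}\,w_0\,h_\alpha\,E,
\]
ordered by increasing $|\alpha|$, satisfy Assumption~\ref{as:S} whenever $U$ satisfies Assumption~\ref{as:U}. Every smooth symmetric matrix field whose derivatives of all orders grow at most polynomially is of the form $\sum_j\theta_jS_j$ with $\theta\in\ell^2$.
\end{lemma}

\begin{proof}
The bounds $|h_\alpha|\le1$ and $|\nabla h_\alpha|\le C(1+|\alpha|)^{1/2}$ give (i), with $w$ a multiple of $w_0$. Independence follows from the orthonormality of the $h_\alpha$. A field as in the statement, divided by $w_0$, is a Schwartz function. Its Hermite coefficients therefore decay faster than any power of $|\alpha|$, which gives $\theta\in\ell^2$. This applies to fields in $C_c^\infty$, and the series converges in $L^2(\mu)$ because $w\in L^2(\mu)$. Density follows.
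\end{proof}

Assumptions~\ref{as:U}--\ref{as:G} are in force until the end of Section~\ref{sec:lower}.

\subsection{Normalization of the dynamics}

As in~\cite{LSS}, set $\varepsilon=\sqrt\nu$ and $\xi_j=\varepsilon(\zeta_j-\theta_j)$. The process $X=(q,p,\xi)$ then solves
\begin{equation}\label{eq:norm}
\begin{aligned}
\dd q&=p\,\dd t,\\
\dd p&=-\Big(\nabla U(q)+\Gamma(q)p+\varepsilon^{-1}\sum_j\xi_jS_j(q)p\Big)\dd t+\Sigma(q)^{1/2}\dd W,\\
\dd\xi_j&=\varepsilon^{-1}S_j(q):(pp^T-I)\,\dd t .
\end{aligned}
\end{equation}
Its generator is $\cL=\Lo+\cA$, where $\cA=\Lh+\varepsilon^{-1}\Lnh$ and
\[
\Lo=\Gamma:\nabla_p^2-\Gamma p\cdot\nabla_p,\quad
\Lh=p\cdot\nabla_q-\nabla U\cdot\nabla_p,\quad
\Lnh=\sum_j\left(S_j:(pp^T-I)\,\partial_{\xi_j}-\xi_jS_jp\cdot\nabla_p\right).
\]
Let $\pi$ be the law under which $q\sim\mu$, $p\sim\cN(0,I)$ and $\xi_j\sim\cN(0,1)$ are independent. We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\pi)$, by $\Pi$ the average over $p$, and by $\cR$ the map $(q,p,\xi)\mapsto(q,-p,-\xi)$. The law of the process started from $\pi$ is $\PP_\pi$, and $\|\cdot\|_\pi$ is the norm of $L^2(\pi)$ or of $L^2(\PP_\pi)$.

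An initial condition for \eqref{eq:adl} is called \emph{admissible} if $(q_0,p_0)$ has a Lebesgue density and the $\zeta_j(0)$ are independent $\cN(0,\nu^{-1})$ variables, independent of $(q_0,p_0)$. Drawing such a condition requires no information on $U$ or $\Sigma$. By the Cameron--Martin theorem, $\xi(0)$ has density $\exp(-\varepsilon\,\theta\cdot\xi-\nu|\theta|^2/2)$ with respect to the standard Gaussian product measure. The law of $X_0$ is therefore $\rho\,\pi$ for some $\rho\in L^1(\pi)$.

\subsection{Convergence of the law and pathwise ergodicity}

\begin{theorem}\label{thm:exact}
For every $\nu>0$, the measure $\pi$ is invariant for \eqref{eq:norm}. For every admissible initial condition the solution is defined for all times, and
\begin{align*}
\E\,\varphi(X_t)&\xrightarrow[t\to\infty]{}\pi(\varphi)&&\text{for all bounded measurable }\varphi,\\
\frac1T\int_0^T\varphi(X_t)\,\dd t&\xrightarrow[T\to\infty]{}\pi(\varphi)\quad\text{almost surely}&&\text{for all }\varphi\in L^1(\pi).
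\end{align*}
In particular $\widehat f_T\to\mu(f)$ almost surely for all $f\in L^1(\mu)$.
\end{theorem}

The proof, like all the estimates of Section~\ref{sec:var}, rests on the following symmetry, which is established in Appendix~\ref{app}.

\begin{proposition}\label{prop:rev}
For $\pi$-almost every initial condition, \eqref{eq:norm} has a unique global solution. Under $\PP_\pi$ the process is stationary, and $(\cR X_{T-t})_{0\le t\le T}$ has the same law as $(X_t)_{0\le t\le T}$.
\end{proposition}

We call $u$ a test function if it is smooth, depends on finitely many variables, and
\[
\cE(u)=\int\nabla_pu^T\,\Gamma\,\nabla_pu\,\dd\pi<\infty .
\]
For such a function, define
\begin{align*}
M_T^u&=u(X_T)-u(X_0)-\int_0^T(\Lo+\cA)u(X_t)\,\dd t=\int_0^T\nabla_pu^T\,\Sigma^{1/2}\,\dd W,\\
\widehat M_T^u&=u(X_0)-u(X_T)-\int_0^T(\Lo-\cA)u(X_t)\,\dd t .
\end{align*}
Conjugation by $\cR$ preserves $\Lo$ and changes the sign of $\cA$. Hence $\widehat M_T^u$ is $M_T^{u\circ\cR}$ evaluated on the reversed path, and Proposition~\ref{prop:rev} gives
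\begin{equation}\label{eq:mart}
\|M_T^u\|_\pi^2=\|\widehat M_T^u\|_\pi^2=2T\cE(u),\qquad\E_\pi[M_T^u\mid X_0]=\E_\pi[\widehat M_T^u\mid X_T]=0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exact}}

By Proposition~\ref{prop:rev} and the continuity of paths, the transition operators $P_t$ form a strongly continuous contraction semigroup on $L^2(\pi)$. Let $\cW$ be the set of $\varphi\in L^2(\pi)$ such that $P_t\varphi\to0$ weakly. It is a closed subspace, stable under $P_t$. We show that it contains all functions of mean zero. Let $\mathcal C$ be the space of polynomials in $p$ and finitely many $\xi_j$ whose coefficients are $C_c^\infty$ functions of $q$.

\paragraph{Functions of zero mean in $p$.}
Fix $v\in\mathcal C$, $\tau>0$ and $\eta\in L^2(\pi)$, and set $\eta_t=P_t^*\eta$. We have
\[
M_\tau^v+\widehat M_\tau^v=-2\int_0^\tau\Lo v(X_s)\,\dd s,\qquad\E_\pi[\eta_t(X_0)\mid X_\tau]=\eta_{t+\tau}(X_\tau).
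\]
Therefore, by \eqref{eq:mart},
\begin{align*}
2\Big|\Big\langle\eta,P_t\int_0^\tau P_s\Lo v\,\dd s\Big\rangle\Big|
&=\Big|\E_\pi\Big[\big(\eta_t(X_0)-\eta_{t+\tau}(X_\tau)\big)\widehat M_\tau^v\Big]\Big|\\
&\le\left(\|\eta_t\|_\pi^2-\|\eta_{t+\tau}\|_\pi^2\right)^{1/2}\sqrt{2\tau\cE(v)} .
\end{align*}
The right-hand side tends to $0$ as $t\to\infty$, since $\|\eta_t\|_\pi$ is nonincreasing. Thus $\tau^{-1}\int_0^\tau P_s\Lo v\,\dd s\in\cW$, and letting $\tau\to0$ gives $\Lo v\in\cW$.

For fixed $q$, the operator $\Lo$ is negative definite on the finite dimensional space of centered polynomials in $p$ of degree at most $d$, and it depends smoothly on $q$. Every $u\in\mathcal C$ with $\Pi u=0$ is therefore of the form $\Lo v$ with $v\in\mathcal C$, and so belongs to $\cW$. By density, $\ker\Pi\subset\cW$. For the same functions $u$ we have $\cL u\in L^2(\pi)$, and It\^o's formula gives $\cL u=\lim_{t\to0}(P_tu-u)/t\in\cW$.

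\paragraph{The remaining functions.}
Let $\eta$ be orthogonal to $\cW$. By the previous step $\eta=\eta(q,\xi)$, and $\langle\eta,\Pi\cL u\rangle=0$ for all $u\in\mathcal C\cap\ker\Pi$. Let $g(\xi)$ be a polynomial in finitely many variables.

For $u=g(\xi)\,p\cdot\psi(q)$ with $\psi\in C_c^\infty$, parity in $p$ gives $\Pi\cL u=g\dm\psi$. The average of $\eta g$ over $\xi$ thus has zero gradient in $q$. Since $g$ is arbitrary, $\eta=\eta(\xi)$.

For $u=g(\xi)\,Q(q):(pp^T-I)$ with $Q\in C_c^\infty$ symmetric, Gaussian integration gives
\[
\Pi\cL u=-\frac2\varepsilon\sum_j(S_j:Q)\,(\xi_jg-\partial_{\xi_j}g).
\]
Set $c_j=\langle\eta,\xi_jg-\partial_{\xi_j}g\rangle$. For large $j$ the functions $\xi_jg$ are orthogonal with equal norms, so $c\in\ell^2$. We obtain $\int(\sum_jc_jS_j):Q\,\dd\mu=0$ for all $Q$, whence $c=0$ by Assumption~\ref{as:S}(ii). The functions $\xi_jg-\partial_{\xi_j}g$ span all nonconstant Hermite polynomials. Hence $\eta$ is constant.

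\paragraph{Conclusion.}
We have shown that $\langle\rho,P_t\varphi\rangle\to\pi(\rho)\pi(\varphi)$ for $\rho,\varphi\in L^2(\pi)$. For bounded $\varphi$ this extends to $\rho\in L^1(\pi)$ by density, which is the first limit. It also shows that $P_t$-invariant functions are constant, so $\PP_\pi$ is ergodic. The second limit follows from Birkhoff's theorem, because the law of the process is absolutely continuous with respect to $\PP_\pi$. \qed

\section{Asymptotic variance and central limit theorem}\label{sec:var}

In this section $f=f(q)$ is an observable with $wf\in L^2(\mu)$. We begin with a bound valid at all times, in which the dictionary appears only through $w$.

\begin{theorem}\label{thm:finite}
There is a constant $C_w$, depending only on $\mu$ and $w$, such that for all $T,\nu>0$,
\begin{equation}\label{eq:finite}
\big\|\widehat f_T-\mu(f)\big\|_\pi\le\frac{2\|\overline f\|}{\kappa T}+\sqrt{\frac2T}\left[\left(\frac{\gamma_+}{\kappa^2}+\frac{K^2}{\gamma_-}\right)\|\overline f\|^2+\frac{C_w^2}{\nu\gamma_-}\|w\overline f\|^2\right]^{1/2}.
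\end{equation}
If $w$ is constant, one can take $C_w=1/\kappa$.
\end{theorem}

For an admissible initial condition with $\rho\in L^2(\pi)$, the Cauchy--Schwarz inequality bounds $\E|\widehat f_T-\mu(f)|$ by $\|\rho\|_\pi$ times the right-hand side of \eqref{eq:finite}.

\subsection{Large thermal mass limit $\nu\to\infty$}

By the Poincar\'e inequality, there is a unique centered weak solution $\phi_*\in H^1(\mu)$ of $\dm(\Gamma^{-1}\nabla\phi_*)=\overline f$. Let $\psi_*=\Gamma^{-1}\nabla\phi_*$. If $\psi\in L^2(\mu)$ satisfies $\dm\psi=\overline f$ and $V\in H^1(\mu)$, then $\Cov(f,V)=-\int\psi\cdot\nabla V\,\dd\mu$. Apply the Cauchy--Schwarz inequality to $\Sigma^{1/2}\psi$ and $\Sigma^{-1/2}\nabla V$. It is an equality for $(\psi,V)=(\psi_*,\phi_*)$. Hence $\psi_*$ is the minimizer in \eqref{eq:sigma}, and
\begin{equation}\label{eq:dual}
\sigma_*^2(f)=\int\psi_*^T\Sigma\psi_*\,\dd\mu=\sup_{V\in C_c^\infty\setminus\{0\}}\frac{\Cov(f,V)^2}{\mathcal I(V)},\qquad\mathcal I(V)=\int\nabla V^T\Sigma^{-1}\nabla V\,\dd\mu .
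\end{equation}
We also set
\[
\delta(f)=2\sum_j\|\Gamma^{-1/2}S_j\psi_*\|^2\le\frac2{\gamma_-}\|w\psi_*\|^2 ,
\]
which is finite by Lemma~\ref{lem:weight} below and does not depend on $\nu$. Finally, let
\[
Y_T=\sqrt T\big(\widehat f_T-\mu(f)\big),\qquad Z_T(\psi)=-\frac1{\sqrt T}\int_0^T\psi(q_t)^T\Sigma(q_t)^{1/2}\dd W_t .
\]

\begin{theorem}\label{thm:var}
For every $\nu>0$,
\[
\limsup_{T\to\infty}\|Y_T\|_\pi^2\le\sigma_*^2(f)+\frac{\delta(f)}\nu,\qquad
\limsup_{T\to\infty}\|Y_T-Z_T(\psi_*)\|_\pi^2\le\frac{\delta(f)}\nu .
\]
\end{theorem}

\begin{corollary}[Central limit theorem]\label{cor:clt}
Consider admissible initial conditions with a fixed law for $(q_0,p_0)$.
\begin{itemize}
\item[(i)] For fixed $\nu$, the laws of $Y_T$ are tight as $T\to\infty$. Every limit point is centered, has variance at most $\sigma_*^2(f)+\delta(f)/\nu$, and lies within $2$-Wasserstein distance $\sqrt{\delta(f)/\nu}$ of $\cN(0,\sigma_*^2(f))$.
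\item[(ii)] If the run of length $T$ uses a thermal mass $\nu(T)\in\mathbb N$ which tends to infinity slowly enough, then $Y_T-Z_T(\psi_*)\to0$ in probability, and
\[
\sqrt T\big(\widehat f_T-\mu(f)\big)\xrightarrow[T\to\infty]{\rm law}\cN\big(0,\sigma_*^2(f)\big).
\]
\end{itemize}
\end{corollary}

We do not claim that the limit is exactly Gaussian at fixed $\nu$. The growth of $\nu(T)$ allowed in (ii) depends on the problem and is not explicit. The scheme of Section~\ref{sec:mini} has parameters that do not depend on the problem.

\begin{remark}[Comparison with Langevin dynamics]
Suppose that the friction $\Gamma$ is known, and that $-(\Lh+\Lo)\Phi=\overline f$ has a solution with $\Phi,\nabla_p\Phi\in L^2(\pi)$. The asymptotic variance of Langevin dynamics is then $2\cE(\Phi)$. Averaging the equation over $p$ shows that $\psi=-\Pi\nabla_p\Phi$ satisfies $\dm\psi=\overline f$. By Jensen's inequality, $2\cE(\Phi)\ge\sigma_*^2(f)$. Equality forces $\nabla_p\Phi=-\psi_*$, and the part of the equation that is quadratic in $p$ then says that $\nabla\psi_*$ is antisymmetric. So, unless $\psi_*$ is an infinitesimal rigid motion, the thermostat is strictly better for large $\nu$. For $U=q^2/2$, $\Gamma=\gamma$ and $f=q^2$, one finds $\sigma_*^2=2\gamma$, whereas Langevin dynamics has variance $2\gamma+2/\gamma$. The corresponding comparison for the scalar thermostat was left undecided in~\cite[Section~3.1]{LSS}.
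\end{remark}

Only finitely many friction variables are needed for a given time horizon.

\begin{proposition}\label{prop:trunc}
Fix $\nu$ and an admissible initial condition. Suppose that $r=r(T)$ satisfies $T\sum_{j>r}\|S_j\|^2\to0$. Then the total variation distance between the laws of $(q_t,p_t)_{t\le T}$ for the dictionaries $(S_j)_{j\ge1}$ and $(S_j)_{j\le r}$ tends to $0$. In particular, Corollary~\ref{cor:clt}(i) holds for the truncated dynamics.
\end{proposition}

For the dictionary of Lemma~\ref{lem:dict} it suffices that $r\gg T^{n/(2s-n)}$. This is an arbitrarily small power of $T$ when $s$ is large.

\subsection{Proof of Theorems~\ref{thm:finite} and~\ref{thm:var}}

Both results follow from the next estimate, which we prove at the end of this subsection. Write $I_T(g)=T^{-1/2}\int_0^Tg(q_t)\,\dd t$, so that $Y_T=I_T(\overline f)$. Let $\nabla^{\rm s}\psi$ be the symmetric part of the Jacobian of $\psi$.

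\begin{proposition}\label{prop:key}
Let $\psi$ be a vector field and $\phi$ a function, both in $H^1$ with compact support. Let $c$ be a finitely supported sequence, and set
\[
B=\nabla^{\rm s}\psi-\sum_jc_jS_j,\qquad e=\psi-\Gamma^{-1}\nabla\phi,\qquad
\mathcal D=\frac2\nu\sum_j\|\Gamma^{-1/2}S_j\psi\|^2+\frac2{\gamma_-}\|B\|^2 .
\]
Then, for all $T>0$,
\begin{align}
\|I_T(\dm\psi)\|_\pi&\le\left(\|\Sigma^{1/2}\psi\|^2+\mathcal D\right)^{1/2}+\frac2{\sqrt T}\big(\|\psi\|+\varepsilon|c|\big),\label{eq:key1}\\
\|I_T(\dm\psi)-Z_T(\psi)\|_\pi&\le\left(\|\Sigma^{1/2}e\|^2+\mathcal D\right)^{1/2}+\frac2{\sqrt T}\big(\|\psi\|+\varepsilon|c|+\|\phi\|\big).\label{eq:key2}
\end{align}
\end{proposition}

Let $\chi_m(q)=\chi(q/m)$, where $\chi\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near the origin.

\paragraph{Bound at finite times.}
Let $\phi_0\in H^1(\mu)$ solve $\Lov\phi_0=\overline f$. Then $\|\nabla\phi_0\|\le\|\overline f\|/\kappa$. Since $C_c^\infty$ is a core for $\Lov$ \cite[Section~3.2]{BGL}, Assumption~\ref{as:U} gives $\|\nabla^2\phi_0\|\le K\|\overline f\|$. Lemma~\ref{lem:weight} gives $\|w\nabla\phi_0\|\le C_w\|w\overline f\|$. Apply \eqref{eq:key1} with $\psi=\chi_m\nabla\phi_0$ and $c=0$, and use $\sum_j|S_j\psi|^2\le w^2|\psi|^2$. As $m\to\infty$, we have $\dm\psi\to\overline f$ and $\nabla\psi\to\nabla^2\phi_0$ in $L^2(\mu)$. This proves \eqref{eq:finite}.

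\paragraph{Asymptotic bounds.}
By interior elliptic regularity, $\psi_*\in H^1_{\rm loc}$. Apply Proposition~\ref{prop:key} with $\psi=\chi_m\psi_*$ and $\phi=\chi_m\phi_*$, so that $e=-\phi_*\Gamma^{-1}\nabla\chi_m$. Let $T\to\infty$, and then take the infimum over $c$. By Assumption~\ref{as:S}(ii) the infimum of $\|B\|$ is zero. Since $|\chi_m|\le1$, we obtain
\begin{align*}
\limsup_{T\to\infty}\|I_T(\dm\psi)\|_\pi^2&\le\sigma_*^2(f)+\delta(f)/\nu,\\
\limsup_{T\to\infty}\|I_T(\dm\psi)-Z_T(\psi)\|_\pi^2&\le\|\Sigma^{1/2}e\|^2+\delta(f)/\nu .
\end{align*}
It remains to let $m\to\infty$. Then $\|e\|\to0$, and $\|Z_T(\psi)-Z_T(\psi_*)\|_\pi=\|\Sigma^{1/2}(\psi-\psi_*)\|\to0$ uniformly in $T$. The function
\[
g_m=\overline f-\dm\psi=(1-\chi_m)\overline f-\nabla\chi_m\cdot\psi_*
\]
has mean zero, and $\|wg_m\|\to0$ because $w\psi_*\in L^2(\mu)$. By \eqref{eq:finite}, $\sup_{T\ge1}\|I_T(g_m)\|_\pi\to0$. This proves Theorem~\ref{thm:var}. \qed

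\begin{proof}[Proof of Proposition~\ref{prop:key}]
For test functions $u$ and $v$, the definitions of $M$ and $\widehat M$ give
\[
\int_0^T(\cA u-\Lo v)(X_t)\,\dd t=u(X_T)-u(X_0)+\tfrac12\big(M_T^{v-u}+\widehat M_T^{v+u}\big).
\]
By \eqref{eq:mart} and the parallelogram identity,
\begin{equation}\label{eq:fb}
\Big\|\int_0^T(\cA u-\Lo v)(X_t)\,\dd t\Big\|_\pi\le2\|u\|_\pi+\sqrt{2T\big(\cE(u)+\cE(v)\big)} .
\end{equation}

By mollification we may assume that $\psi$ and $\phi$ are smooth. Let $Q(q)$ be the symmetric solution of $\Gamma Q+Q\Gamma=B$, and choose
\[
u=p\cdot\psi-\varepsilon\sum_jc_j\xi_j,\qquad v=\frac1\varepsilon\sum_j\xi_j\,p^T\Gamma^{-1}S_j\psi-p^TQp .
\]
Inequality \eqref{eq:fb} applies to this $v$: it applies to the partial sums, for which $\Lo v$ and $\nabla_pv$ converge in $L^2(\pi)$. Direct computation gives
\[
\Lo v=B:(pp^T-I)-\frac1\varepsilon\sum_j\xi_j\,p^TS_j\psi,\qquad\cA u=\dm\psi+\Lo v .
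\]
Moreover $2\cE(u)=\|\Sigma^{1/2}\psi\|^2$ and
\[
2\cE(v)=\frac2\nu\sum_j\|\Gamma^{-1/2}S_j\psi\|^2+8\int\Tr(Q\Gamma Q)\,\dd\mu\le\mathcal D .
\]
For the last inequality, work in an eigenbasis of $\Gamma(q)$, with eigenvalues $\gamma_i$. There $Q_{ik}=B_{ik}/(\gamma_i+\gamma_k)$, so that $4\Tr(Q\Gamma Q)=2\sum_{i,k}B_{ik}^2/(\gamma_i+\gamma_k)\le|B|^2/\gamma_-$. Thus \eqref{eq:key1} follows from \eqref{eq:fb}.

Next, $\Lo u+\cL\phi=-p\cdot\Gamma e=\Lo(p\cdot e)$, and therefore
\[
\dm\psi=\cL(u+\phi)-\Lo(v+p\cdot e).
\]
The time integral of the first term is the increment of $u+\phi$ plus $\sqrt T\,Z_T(\psi)$. The time integral of the second is bounded by \eqref{eq:fb}, applied to the pair $(0,v+p\cdot e)$. Since $\nabla_pv$ has mean zero at fixed $q$, we have $2\cE(v+p\cdot e)=2\cE(v)+\|\Sigma^{1/2}e\|^2$. This proves \eqref{eq:key2}.
\end{proof}

The weighted estimate used above is the following.

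\begin{lemma}\label{lem:weight}
Let $A$ be a symmetric matrix field with $a_-I\le A\le a_+I$, where $a_->0$. Let $\phi\in H^1(\mu)$ be a centered weak solution of $\dm(A\nabla\phi)=g$. Then $\|w\nabla\phi\|\le C\|wg\|$, where $C$ depends only on $a_\pm$, $\mu$ and $w$.
\end{lemma}

\begin{proof}
Assume that $\|wg\|=1$, so that $\|\phi\|\le(a_-\kappa^2)^{-1}$. Let $w_m=\min(w,m)$. For each $b>0$ there is $C_b$, independent of $m$, such that $|\nabla w_m|\le bw_m+C_b$. Set $x=\|w_m\nabla\phi\|$ and $y=\|w_m\phi\|$. Testing the equation with $w_m^2\phi$, and applying the Poincar\'e inequality to $w_m\phi$, we find
\[
a_-x^2\le y+2a_+x\big(by+C_b\|\phi\|\big),\qquad y\le\|w\|\,\|\phi\|+\kappa^{-1}\big(x+by+C_b\|\phi\|\big).
\]
Take $b=\kappa a_-/(8a_+)$. The second inequality gives $y\le2x/\kappa+C$, and the first then gives $a_-x^2/2\le C(1+x)$. We conclude by letting $m\to\infty$.
\end{proof}

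\subsection{Proof of Corollary~\ref{cor:clt} and Proposition~\ref{prop:trunc}}

Write $Z_T=Z_T(\psi_*)$. Its quadratic variation converges to $\sigma_*^2(f)$ by Theorem~\ref{thm:exact}, so $Z_T$ converges in law to $\cN(0,\sigma_*^2(f))$. Under $\PP_\pi$, statement (i) then follows from Theorem~\ref{thm:var}, by taking joint limit points of $(Y_T,Z_T)$ and using Fatou's lemma.

To change the initial law we use an argument of Eagleson~\cite{Eag}. Let $\Psi$ be bounded and Lipschitz on $\R^2$. Shifting the trajectory by a fixed time $t$ changes $(Y_T,Z_T)$ by $\mathrm{O}(T^{-1/2})$ in $L^2(\PP_\pi)$. By stationarity, for each fixed $s>0$,
\[
\E_\pi\big[\rho(X_0)\Psi(Y_T,Z_T)\big]=\E_\pi\Big[\Big(\frac1s\int_0^s\rho(X_t)\,\dd t\Big)\Psi(Y_T,Z_T)\Big]+\mathrm{o}(1)\qquad(T\to\infty).
\]
The time average of $\rho$ tends to $1$ in $L^1(\PP_\pi)$ as $s\to\infty$. So $(Y_T,Z_T)$ has the same limit points for the initial laws $\rho\,\pi$ and $\pi$. This proves (i), and also that $\limsup_T\E\min(1,|Y_T-Z_T|^2)\le\delta(f)/\nu$.

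For (ii), let $g_1,g_2,\dots\in L^1(\mu)$ be any countable family with $g_1=\psi_*^T\Sigma\psi_*$. Choose an increasing sequence $T_m\to\infty$ such that, for $\nu=m$ and $T\ge T_m$,
\[
\E\min\big(1,|Y_T-Z_T|^2\big)\le\frac{1+\delta(f)}m,\qquad
\max_{i\le m}\E\min\Big(1,\Big|\frac1T\int_0^Tg_i(q_t)\,\dd t-\mu(g_i)\Big|\Big)\le\frac1m .
\]
Suppose that $\nu(T)\to\infty$ and $T\ge T_{\nu(T)}$. Then $Y_T-Z_T\to0$ in probability, and the time average of each $g_i$ converges in probability to $\mu(g_i)$. The martingale central limit theorem gives (ii).

We turn to Proposition~\ref{prop:trunc}. In the truncated dynamics, let the variables $\zeta_j$ with $j>r$ evolve without acting on $p$. This process does not explode, since its generator maps $U+|p|^2/2+\nu\sum_{j\le r}\zeta_j^2/2$ to $\Tr\Gamma-\sum_{j\le r}\zeta_j\Tr S_j$. The two dynamics then differ only by the drift $\sum_{j>r}\zeta_jS_jp$ in the momentum. Start both from $\pi$. By Girsanov's theorem, the relative entropy on $[0,T]$ of the full dynamics with respect to the truncated one is at most
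\[
\frac T2\int\Big|\Sigma^{-1/2}\sum_{j>r}\zeta_jS_jp\Big|^2\dd\pi\le\frac T{4\gamma_-}\Big(|\theta|^2+\frac1\nu\Big)\sum_{j>r}\|S_j\|^2\longrightarrow0 .
\]
By Pinsker's inequality, the total variation distance between the two laws started from $x$ tends to $0$ in $L^1(\pi(\dd x))$. It is bounded, so its integral against $\rho\,\pi$ also tends to $0$. \qed

\section{Optimality among all samplers}\label{sec:lower}

A \emph{sampler} is a rule which, for each horizon $T$, chooses $q_t$ as a progressively measurable function of the past of the impulse $F$ and of independent auxiliary randomness. We require that \eqref{eq:force} has a solution, unique in law, for the potentials considered below. We also require that, when the potential is $U$,
\begin{equation}\label{eq:design}
\frac1T\int_0^Tg(q_t)\,\dd t\longrightarrow\mu(g)\quad\text{in probability, for all }g\in C_c(\R^n).
\end{equation}
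An \emph{estimator} $\widehat m_T$ is any function of $(F_t)_{t\le T}$ and of the auxiliary randomness. Both may depend on $\Sigma$ and $f$. Nonreversible drifts, preconditioning, reweighting and control variates are all allowed.

A constant estimator is perfect for one potential, so performance has to be measured on a neighborhood of $U$. For $V\in C_c^\infty$ and $a\in\R$, let $\PP_{T,a}$ and $\mu_{T,a}$ be the law of the observations and the Gibbs measure for the potential $U+aV/\sqrt T$. The local minimax risk is
\begin{equation}\label{eq:risk}
\mathrm{Risk}(f)=\sup_{V\in C_c^\infty}\ \lim_{b\to\infty}\ \liminf_{T\to\infty}\ \sup_{|a|\le b}\ \E_{T,a}\min\Big(b,\ T\big|\widehat m_T-\mu_{T,a}(f)\big|^2\Big).
\end{equation}

\begin{theorem}\label{thm:lower}
Let $wf\in L^2(\mu)$. For every sampler and every estimator, $\mathrm{Risk}(f)\ge\sigma_*^2(f)$. Equality holds for the time average $\widehat f_T$ of Adaptive Langevin dynamics, with an admissible initial condition and $\nu(T)\in\mathbb N$ tending to infinity slowly enough.
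\end{theorem}

\begin{proof}
We use the H\'ajek--Le Cam theorem in the following form \cite[Theorem~3.11.5]{VW}. Suppose that, under $\PP_{T,0}$ and for each $a$,
\begin{equation}\label{eq:lan}
\log\frac{\dd\PP_{T,a}}{\dd\PP_{T,0}}=a\Lambda_T-\frac{a^2}2\,\mathcal I+\mathrm{o}_{\PP}(1),\qquad\Lambda_T\xrightarrow{\rm law}\cN(0,\mathcal I),\quad\mathcal I>0,
\end{equation}
and that $\sqrt T(\mu_{T,a}(f)-\mu(f))\to a\dot m$. Then, for every estimator and every bounded, continuous, even loss $\ell\ge0$ that is nondecreasing on $\R_+$,
\[
\lim_{b\to\infty}\liminf_{T\to\infty}\sup_{|a|\le b}\E_{T,a}\,\ell\Big(\sqrt T\big(\widehat m_T-\mu_{T,a}(f)\big)\Big)\ge\int\ell\,\dd\cN(0,\dot m^2/\mathcal I).
\]

Fix $V\ne0$. The drift perturbation is bounded, so Girsanov's theorem gives
\[
\log\frac{\dd\PP_{T,a}}{\dd\PP_{T,0}}=a\Lambda_T-\frac{a^2}{2T}\int_0^T\nabla V^T\Sigma^{-1}\nabla V(q_t)\,\dd t,\qquad
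\Lambda_T=-\frac1{\sqrt T}\int_0^T\nabla V^T\Sigma^{-1/2}\dd W .
\]
By \eqref{eq:design} and the martingale central limit theorem, \eqref{eq:lan} holds with $\mathcal I=\mathcal I(V)$. Differentiating the Gibbs measure gives $\dot m=-\Cov(f,V)$. Take $\ell(x)=\min(b_0,x^2)$ and let $b_0\to\infty$. We get $\mathrm{Risk}(f)\ge\Cov(f,V)^2/\mathcal I(V)$, and the lower bound follows from \eqref{eq:dual}.

For the equality, include in the family $(g_i)$ of the proof of Corollary~\ref{cor:clt} a uniformly dense countable subset of $C_c$, and the functions $\psi_*\cdot\nabla V$ for $V$ in a $C^1$-dense countable subset of $C_c^\infty$. Then \eqref{eq:design} holds. For every $V$, the pair $(Z_T,\Lambda_T)$ is asymptotically Gaussian with covariance $\mu(\psi_*\cdot\nabla V)=\dot m$, and so is $(Y_T,\Lambda_T)$. By Le Cam's third lemma, $Y_T$ converges in law to $\cN(a\dot m,\sigma_*^2(f))$ under $\PP_{T,a_T}$ whenever $a_T\to a$. Hence $\sqrt T(\widehat f_T-\mu_{T,a_T}(f))$ converges in law to $\cN(0,\sigma_*^2(f))$ for every bounded sequence $a_T$. This gives $\mathrm{Risk}(f)=\sigma_*^2(f)$.
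\end{proof}

\begin{remark}
Evaluating the forces elsewhere than at samples of $\mu$ cannot help for all observables. Suppose that \eqref{eq:design} holds with a measure $\lambda$ of mass at most $1$ in place of $\mu$. The same proof gives the bound $\sup_V\Cov(f,V)^2/\mathcal I_\lambda(V)$, where $\mathcal I_\lambda(V)=\int\nabla V^T\Sigma^{-1}\nabla V\,\dd\lambda$. Suppose that this is at most $\sigma_*^2(f)$ for all $f\in C_c^\infty$. The choice $f=-\dm(\Sigma^{-1}\nabla V)$ gives $\mathcal I_\lambda(V)\ge\mathcal I(V)$. Add these inequalities for $V=g\cos(kq_1)/k$ and $V=g\sin(kq_1)/k$, with $g\in C_c^\infty$, and let $k\to\infty$. We obtain $\lambda\ge\mu$, so $\lambda=\mu$.
\end{remark}

\section{Minibatch gradients}\label{sec:mini}

We now drop the white noise approximation \eqref{eq:force}. In this section positions belong to the torus $\mathbb T^n=(\R/2\pi\mathbb Z)^n$.

\begin{assumption}\label{as:mini}
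The potential $U$ is smooth. A query at $q$ returns a random vector $G$ whose conditional law given the past is $\mathsf P(q,\cdot)$. These laws are supported in a fixed bounded set. They have mean $\nabla U(q)$ and a smooth, positive definite covariance $\Sigma(q)$.
\end{assumption}

This covers minibatches of any fixed size drawn from a finite sum of smooth functions, provided that the covariance is nondegenerate. The algorithm knows neither $\Sigma$ nor a bound on $G$. The quantities $\sigma_*^2(f)$, $\psi_*$ and $\mathcal I(V)$ are defined as before, with this $\Sigma$.

In Section~\ref{sec:var}, the effect of the thermostat was to keep the running integral of the noisy version of $\dm\psi$ small whenever $\Sigma\psi$ is a gradient. A discretization of \eqref{eq:adl} would do this only up to a time step error. We therefore let the thermostat integrate this quantity directly, which makes the required identity exact at any step size. Feedback of this type is used in configurational thermostats~\cite{BT}. Feedback of the running average of the exact score is used for variance reduction in~\cite{Hu}.

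\subsection{The scheme and its optimality}

Fix the number $N$ of samples and an exponent $\alpha>0$.

\paragraph{Pilot stage.}
Draw $m=\lceil\sqrt N\rceil$ independent uniform points $x_i$, and make two queries $G_i',G_i''$ at each. Set
\[
\widehat\Sigma(q)=\frac1{2m}\sum_{i=1}^m(G_i'-G_i'')(G_i'-G_i'')^T\sum_{l\in\mathbb Z^n,\ |l|\le\log N}\cos\big(l\cdot(q-x_i)\big).
\]
Let $A=\widehat\Sigma^{-1}$ if $\widehat\Sigma$ is everywhere positive definite, and $A=I$ otherwise.

\paragraph{Sampling stage.}
Let $L=N^\alpha$. Let $e_1,\dots,e_r$ be the functions $\cos(l\cdot q)$ and $\sin(l\cdot q)$ with $0<|l|\le L$, keeping one $l$ in each pair $\pm l$. Let $\mathbf B(q)$ be the $n\times r$ matrix with columns $b_j=A\nabla e_j$, and write $\dv\mathbf B=(\dv b_j)_{j\le r}$. Starting from any $q_0$ and from $z_0=0\in\R^r$, iterate
\begin{equation}\label{eq:scheme}
\begin{aligned}
q_{k+1}&=q_k-hG_k+h\,\mathbf B(q_k)z_k+\sqrt{2h}\,\omega_k,\\
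z_{k+1}&=z_k+\frac h\nu\left(\dv\mathbf B(q_k)-\mathbf B(q_k)^TG_k\right),
\end{aligned}
\qquad h=N^{-1/5},\quad\nu=N^{1/5}.
\end{equation}
Here $G_k$ is one query at $q_k$, and the $\omega_k$ are uniform on $\{-1,1\}^n$, independent of each other and of the query noise. The total number of queries is $N+2\lceil\sqrt N\rceil$, and there are $r=\mathrm{O}(N^{n\alpha})$ thermostat variables.

For the lower bound, the neighbors of $\mathsf P$ are
\begin{equation}\label{eq:tilt}
\mathsf P_{N,a}(q,\dd g)=\Big[1+\frac a{\sqrt N}\,\nabla V(q)^T\Sigma(q)^{-1}\big(g-\nabla U(q)\big)\Big]\mathsf P(q,\dd g).
\end{equation}
For large $N$ these are probability measures with the same support as $\mathsf P$, and their mean is the gradient of $U+aV/\sqrt N$. The risk is defined by \eqref{eq:risk}, with $N$ in place of $T$.

\begin{theorem}\label{thm:mini}
There is $\alpha_0>0$, depending only on $n$, such that the following holds under Assumption~\ref{as:mini}, for every $\alpha\in(0,\alpha_0]$ and every $f\in C^\infty(\mathbb T^n)$.
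\begin{itemize}
\item[(i)] The iterates of \eqref{eq:scheme} satisfy
\[
\sqrt N\left(\frac1N\sum_{k=0}^{N-1}f(q_k)-\mu(f)\right)\xrightarrow[N\to\infty]{\rm law}\cN\big(0,\sigma_*^2(f)\big).
\]
\item[(ii)] Consider any algorithm making $N+\mathrm{o}(N)$ adaptive queries, at points whose empirical measure converges weakly to $\mu$ in probability. Every estimator based on these queries has $\mathrm{Risk}(f)\ge\sigma_*^2(f)$. The average in (i) achieves equality.
\end{itemize}
\end{theorem}

The statement is asymptotic in fixed dimension, and the exponents in \eqref{eq:scheme} are not optimized. The lower bound concerns methods that see the data only through the noisy gradients.

\subsection{Proof of Theorem~\ref{thm:mini}}

The mean of $\widehat\Sigma$ is a Fourier truncation of $\Sigma$. It has $\mathrm{O}((\log N)^n)$ coefficients, each estimated with standard deviation $\mathrm{O}(N^{-1/4})$. Hence $A\to\Sigma^{-1}$ in probability in $C^d$, for every $d$. Passing to subsequences and conditioning on the pilot stage, we may assume that $A$ is deterministic and converges to $\Sigma^{-1}$ in every $C^d$. Let $E_k=G_k-\nabla U(q_k)$, which are bounded martingale differences. The only property of the dynamics that we need is the following, proved below.

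\begin{lemma}\label{lem:stab}
If $\alpha$ is small enough, depending only on $n$, then $\PP\big(\max_{k\le N}|z_k|\le N^{-1/40}\big)\to1$.
\end{lemma}

\paragraph{Central limit theorem.}
Let $\phi_N$ solve $\dm(A\nabla\phi_N)=\overline f$, and set $\psi_N=A\nabla\phi_N$. By elliptic regularity, $\psi_N\to\psi_*$ in every $C^d$. Let $c\in\R^r$ be the vector of Fourier coefficients of $\phi_N$ on $e_1,\dots,e_r$. Then $|c|\le C$, and $\|\mathbf Bc-\psi_N\|_{C^1}\le C_dL^{-d}$ for every $d$, so this error is $\mathrm{O}(1/N)$. Take the scalar product of the second line of \eqref{eq:scheme} with $c$ and sum over $k$:
\[
\frac\nu h\,c\cdot z_N=\sum_{k<N}\Big(\dm(\mathbf Bc)(q_k)-\mathbf B(q_k)c\cdot E_k\Big)=\sum_{k<N}\Big(\overline f(q_k)-\psi_N(q_k)\cdot E_k\Big)+\mathrm{O}(1).
\]
Since $\nu/h=N^{2/5}$, Lemma~\ref{lem:stab} yields
\begin{equation}\label{eq:lin}
\frac1{\sqrt N}\sum_{k<N}\overline f(q_k)=\frac1{\sqrt N}\sum_{k<N}\psi_*(q_k)\cdot E_k+\mathrm{o}_{\PP}(1).
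\end{equation}
In particular, the empirical average of every smooth function converges in probability to its $\mu$-average. Applied to $\psi_*^T\Sigma\psi_*$, this shows that the conditional variance of the martingale in \eqref{eq:lin} tends to $\sigma_*^2(f)$. The martingale central limit theorem proves (i).

\paragraph{Lower bound.}
For an arbitrary algorithm with query points $q_k$, let $s_k=\nabla V(q_k)^T\Sigma(q_k)^{-1}E_k$. These are bounded martingale differences with conditional variance $\nabla V^T\Sigma^{-1}\nabla V(q_k)$. By \eqref{eq:tilt}, the log-likelihood ratio is
\[
\sum_k\log\Big(1+\frac{as_k}{\sqrt N}\Big)=\frac a{\sqrt N}\sum_ks_k-\frac{a^2}{2N}\sum_ks_k^2+\mathrm{O}(N^{-1/2}).
\]
So \eqref{eq:lan} holds with $\Lambda_N=N^{-1/2}\sum_ks_k$ and $\mathcal I=\mathcal I(V)$. For the scheme \eqref{eq:scheme}, the pilot queries contribute $\mathrm{o}_{\PP}(1)$ to $\Lambda_N$, and the asymptotic covariance of $\Lambda_N$ with \eqref{eq:lin} is $\mu(\psi_*\cdot\nabla V)=-\Cov(f,V)$. Both claims in (ii) now follow as in the proof of Theorem~\ref{thm:lower}. \qed

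\begin{proof}[Proof of Lemma~\ref{lem:stab}]
We average over blocks of steps by means of Poisson equations, as is usual in stochastic approximation~\cite{BMP}. Set
\[
\varrho=N^{-1/40},\qquad\ell=\lceil N^{3/10}\rceil,\qquad\tau=\ell h\sim N^{1/10}.
\]
We write $\mathrm{O}_L(x)$ for a quantity bounded by $CL^{c_0}x$, where $c_0$ depends only on $n$ and $C$ does not depend on $N$. This notation absorbs factors $r$ and $\log N$. For $\alpha$ small enough, each of the finitely many quantities $\mathrm{O}_L(\varrho)$ below tends to $0$. Let $k_*$ be the first $k$ with $|z_k|>\varrho$. For large $N$ we then have $|\mathbf B(q_k)z_k|\le1$ when $k<k_*$.

For a smooth function $\Phi$ and $k<k_*$, Taylor's formula gives
\[
\Phi(q_{k+1})-\Phi(q_k)=h\big(\Lov\Phi+\nabla\Phi\cdot\mathbf Bz_k\big)(q_k)+m_k+\mathrm{O}\big(h^{3/2}\|\Phi\|_{C^3}\big),
\]
where the $m_k$ are martingale differences with $|m_k|\le C\sqrt h\,\|\Phi\|_{C^1}$. Sum over a block $J_i=\{i\ell,\dots,(i+1)\ell-1\}$, and apply the Azuma--Hoeffding inequality to the $m_k\mathbf 1_{k<k_*}$. Outside an event of probability $N^{-3}$, if $J_i\subset[0,k_*)$, then
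\begin{equation}\label{eq:block}
\Big|\frac1\ell\sum_{k\in J_i}\big(\Lov\Phi+\nabla\Phi\cdot\mathbf Bz_k\big)(q_k)\Big|\le C\|\Phi\|_{C^3}\Big(\frac1\tau+\frac{\log N}{\sqrt\tau}+\sqrt h\Big)\le C\|\Phi\|_{C^3}\,\varrho^2\log N .
\end{equation}

Define centered functions $\Phi_j$ and $\Psi_{jl}$, and $r\times r$ matrices $\mathbf K(q)$ and $\mathbf D$, by
\[
\Lov\Phi_j=-\dm b_j,\qquad\mathbf K_{jl}=\nabla\Phi_j\cdot b_l,\qquad\mathbf D=-\mu(\mathbf K),\qquad\Lov\Psi_{jl}=\mathbf K_{jl}+\mathbf D_{jl}.
\]
By Schauder estimates their $C^3$ norms are $\mathrm{O}_L(1)$. Integration by parts gives $\mathbf D_{jl}=\int\nabla\Phi_j\cdot\nabla\Phi_l\,\dd\mu$. For $y\in\R^r$, set $e=\sum_jy_je_j$ and $\Phi=\sum_jy_j\Phi_j$. Then
\[
-\int\nabla\Phi\cdot\nabla e\,\dd\mu=\int\nabla e^TA\nabla e\,\dd\mu .
\]
Since $A$ and the density of $\mu$ are bounded below, $\|\nabla\Phi\|\ge C^{-1}\|\nabla e\|\ge C^{-2}|y|$. Thus $\mathbf D$ is symmetric and $\mathbf D\ge\lambda I$, with $\lambda>0$ independent of $N$.

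There are at most $N$ blocks, and $r^2+2r\le N$. By a union bound, with probability $1-\mathrm{O}(1/N)$, the following hold on every block contained in $[0,k_*)$: estimate \eqref{eq:block} for all $\Phi_j$ and $\Psi_{jl}$, and $\ell^{-1}\sum_{k\in J_i}\mathbf B(q_k)^TE_k=\mathrm{O}_L(\varrho^2)$. We work on this event. On such a block, the estimates for $\Phi_j$ and $\Psi_{jl}$ give respectively
\[
\frac\nu\tau\big(z_{(i+1)\ell}-z_{i\ell}\big)=\frac1\ell\sum_{k\in J_i}\mathbf K(q_k)z_k+\mathrm{O}_L(\varrho^2),\qquad
\frac1\ell\sum_{k\in J_i}\mathbf K(q_k)=-\mathbf D+\mathrm{O}_L(\varrho).
\]
Within any block, $|z_k-z_{i\ell}|=\mathrm{O}_L(\tau/\nu)=\mathrm{O}_L(\varrho^4)$, because $G_k$ is bounded. Consequently
\[
z_{(i+1)\ell}=\Big(I-\frac\tau\nu\mathbf D\Big)z_{i\ell}+\frac\tau\nu\,\mathrm{O}_L(\varrho^2).
\]
For large $N$, the matrix has operator norm at most $1-\lambda\tau/\nu$, the term $\mathrm{O}_L(\varrho^2)$ is at most $\lambda\varrho/2$, and $z$ moves by at most $\varrho/2$ within a block. Hence $|z_{i\ell}|\le\varrho/2$ implies first that $J_i\subset[0,k_*)$, and then that $|z_{(i+1)\ell}|\le\varrho/2$. Since $z_0=0$, induction on $i$ gives $|z_k|\le\varrho$ for all $k\le N$.
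\end{proof}

\appendix
\section{Construction and time reversal of the process}\label{app}

We prove Proposition~\ref{prop:rev}. Let $H(q,p)=U(q)+|p|^2/2$, which has compact sublevel sets.

\paragraph{Local solutions.}
Consider the set of sequences $\xi$ such that $\sum_j|\xi_j|\,\|S_j\|_{C^1(\mathcal B)}<\infty$ for every ball $\mathcal B$. By Assumption~\ref{as:S}(i), it has full Gaussian measure and is stable under translations in $\ell^2$. For $\xi(0)$ in this set, \eqref{eq:norm} is an equation for $(q,p,\xi-\xi(0))\in\R^{2n}\times\ell^2$ whose coefficients are Lipschitz on bounded sets. It has a unique local solution. The drift of $\xi$ is bounded in $\ell^2$ as long as $(q,p)$ is bounded. The explosion time is therefore the limit of $\tau_R=\inf\{t:H(q_t,p_t)\ge R\}$.

\paragraph{Finite dictionaries.}
Let $X^r$ solve \eqref{eq:norm} with $S_j$ replaced by $0$ for $j>r$, and with $\Gamma$ unchanged. The variables $\xi_j$ with $j>r$ are frozen, symmetric and independent of the others, so it suffices to consider $(q,p,\xi_1,\dots,\xi_r)$. With $\mathcal H=H+\sum_{j\le r}\xi_j^2/2$, the generator satisfies
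\[
\cL\mathcal H=\Tr\Gamma-p^T\Gamma p-\varepsilon^{-1}\sum_{j\le r}\xi_j\Tr S_j\le C\,(1+\mathcal H-\inf\mathcal H),
\]
so $X^r$ does not explode. Moreover
\[
\cL u=\mathrm{e}^{\mathcal H}\dv\big(\mathrm{e}^{-\mathcal H}(D+J)\nabla u\big).
\]
Here the only nonzero block of $D$ is $D_{pp}=\Gamma$. The matrix $J$ is antisymmetric, and its nonzero blocks above the diagonal are $J_{qp}=I$ and $J_{p\xi_j}=-\varepsilon^{-1}S_jp$.

Multiply $D+J$ by $\chi(\mathcal H)^2$, with $\chi\in C_c^\infty(\R)$. The resulting diffusion has smooth, compactly supported coefficients, so its semigroup $\widetilde P_t$ preserves $C_c^\infty$. The formal adjoint of its generator in $L^2(\pi)$ is obtained by changing $J$ to $-J$, which amounts to conjugation by $\cR$. For $u,v\in C_c^\infty$, the function $s\mapsto\langle\widetilde P_su,\cR\widetilde P_{t-s}\cR v\rangle$ therefore has zero derivative. Hence $\widetilde P_t^*=\cR\widetilde P_t\cR$. This gives stationarity and the reversal identity for the cut-off process. That process coincides with $X^r$ until it leaves the region where $\chi(\mathcal H)=1$, so both properties pass to $X^r$.

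\paragraph{Passage to the limit.}
Along $X^r$,
\[
\dd H=\Big(\Tr\Gamma-p^T\Gamma p-\varepsilon^{-1}\sum_{j\le r}\xi_j\,p^TS_jp\Big)\dd t+p^T\Sigma^{1/2}\dd W .
\]
Since $w\in L^2(\mu)$, the drift is bounded in $L^2(\pi)$ uniformly in $r$. Stationarity and Doob's inequality give
\[
\E_\pi\sup_{t\le T}|H(X_t^r)-H(X_0^r)|\le C_T,
\]
with $C_T$ independent of $r$. For fixed $\xi(0)$, the coefficients of $X^r$ converge to those of $X$ uniformly on bounded sets, with uniform Lipschitz constants. By Gr\"onwall's lemma, $X^r-X\to0$ in probability, uniformly on $[0,T\wedge\tau_R]$. For $R\ge4$ we deduce
\[
\PP_\pi(\tau_R\le T)\le\pi(H\ge R/2)+4C_T/R\xrightarrow[R\to\infty]{}0 .
\]
So $X$ is global, and $X^r-X\to0$ in probability, uniformly on $[0,T]$. Stationarity and the reversal identity pass to the limit. \qed

\end{document}
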